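\documentclass[prd,preprint,showkeys,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Finiteness to all orders of the $\phi^{4}$ model in a Euclidean invariant noncommutative space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Noncommutativity; field theory; renormalization; UV/IR mixing}

\begin{abstract}
\noindent We study the radiative corrections of the $\phi^{4}\star$ model in the Euclidean
Doplicher-Fredenhagen-Roberts-Amorim (DFRA) space, where the noncommutativity tensor $\theta$
is a coordinate integrated with a Gaussian weight. The exact propagator describes a tower of
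Hermite modes, and we let the level $n$ of this tower have an arbitrary mass $M_n$.
After normal ordering and one local mass counterterm, all Feynman graphs are finite, in four
dimensions and in infinite volume, if and only if $M_n^{1/n}\to\infty$.
In that case neither the coupling nor the field is renormalized, and the Green functions are
square integrable at every order despite the UV/IR mixing.
If the one-loop nonplanar tadpole is resummed, the local mass counterterm alone is enough.
The finite class contains the $\theta$-independent fields, the fields that obey the second
mass-shell condition of the DFRA algebra, and infinite towers.
The unconstrained DFRA action lies outside this class: its two-loop self-energy grows faster
than any power of the cutoff.
\end{abstract}

\maketitle

\section{Introduction}

The idea that spacetime ceases to be a continuum at very short distances has always carried the
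hope of removing the ultraviolet (UV) divergences of quantum field theory. This hope led Snyder to
noncommutative (NC) coordinates in 1947 \cite{Snyder}. The subject came back with string theory
\cite{SW}, in the form
\be\label{comm}
[\hat x^{\mu},\hat x^{\nu}]=i\theta^{\mu\nu}
\ee
with a constant matrix $\theta^{\mu\nu}$. For this algebra the hope is not fulfilled. Planar graphs
diverge as they do in the commutative theory \cite{Filk}. Nonplanar graphs develop infrared
singularities, which cease to be integrable at higher orders. This is the UV/IR mixing \cite{MVS}.

Several remedies are known for the Euclidean $\phi^{4}$ model in four dimensions. It becomes
renormalizable to all orders after the addition of a harmonic potential \cite{GW} or of a
$1/p^{2}$ term \cite{GMRT}. One can also resum the nonplanar tadpole into the propagator
\cite{MVS,GP}. In these models the constant $\theta^{\mu\nu}$ breaks rotation invariance, and the
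planar four-point graphs still diverge. Other proposals change the product of fields \cite{BDFP}
or the rules of quantization \cite{Oeckl,HM}.

The spacetime symmetry is restored when $\theta^{\mu\nu}$ is a central operator, as in the algebra
of Doplicher, Fredenhagen and Roberts (DFR) \cite{DFR}. Carlson, Carone and Zobin wrote actions in
which $\theta$ is integrated with a weight function \cite{CCZ} (see also \cite{Kase}). Amorim
added a momentum conjugate to $\theta$ \cite{Amorim1,Amorim2}, which gives the DFRA algebra and
lets the fields propagate along $\theta$. Abreu and Neves \cite{AN} formulated the
$\phi^{4}\star$ model in this space, proposed its propagator and vertex, and left the radiative
corrections for later study.

Much less is known about loops in this setting. The one-loop self-energy was computed from the
rules of \cite{AN} in \cite{AN2}. For $\theta$-independent fields, Morita, Okumura and Umezawa
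found that the averaged vertex makes the one-loop $\phi^{3}$ self-energy finite at nonzero momentum
\cite{MOU}, and Saxell stressed that the divergence returns as an infrared singularity
\cite{Saxell}. The closest result beyond one loop is due to Bahns \cite{Bahns}, in a Hamiltonian
theory where $\theta$ is averaged over spatial rotations at each vertex. She showed UV finiteness
for $\phi^{3}$, and obtained superficial convergence for $\phi^{4}$ subject to a conjecture on
the vanishing of the phases. To our knowledge, there is no convergence theorem to all orders for
the $\phi^{4}$ model with an invariant weight, even for $\theta$-independent fields.

In this paper we prove such a theorem in Euclidean signature. The propagation along $\theta$
produces a tower of four-dimensional fields, whose level $n$ has mass $M_n$. We treat an arbitrary
spectrum, writing $M_n=\infty$ for a level that is absent. We show that all renormalized graphs are
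finite when
\be\label{crit}
\lim_{n\to\infty}M_n^{1/n}=\infty \; ,
\ee
and that this condition is necessary whenever the lowest level is present. Under (\ref{crit}) one
obtains interacting NC models in four dimensions that have the full Euclidean symmetry and need
only a mass renormalization.

The plan is as follows. Section \ref{s2} recalls the DFRA model. In section \ref{s3} we derive
its Feynman rules and fix the counterterms. Section \ref{s4} proves finiteness to all orders, and
section \ref{s5} shows that the local counterterm is enough after a resummation. The necessity of
(\ref{crit}) is proved in section \ref{s6}. Section \ref{s7} treats four examples, among them the
action of \cite{AN}, and the last section contains the conclusions.

\section{Field theory in DFRA NC space}\label{s2}

We begin by collecting the definitions that we need from \cite{CCZ,Amorim2,AN}. The operators
$\hat\theta^{\mu\nu}$ commute with each other and with $\hat x^{\mu}$. A scalar field is therefore
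represented by a real function $\phi(x,\theta)$, and the operator product by
\be
(f\star h)(x,\theta)=e^{\frac i2\theta^{\mu\nu}\p_\mu\p'_\nu}f(x,\theta)\,h(x',\theta)\Big|_{x'=x}\; .
\ee
We regard an antisymmetric tensor as a vector of ${\mathbb R}^{6}$, with
$\theta\cdot B=\sum_{\mu<\nu}\theta_{\mu\nu}B_{\mu\nu}$. We also write
\be
(p\wedge q)_{\mu\nu}=p_\mu q_\nu-p_\nu q_\mu\; ,\qquad |p\wedge q|^{2}=p^{2}q^{2}-(p\cdot q)^{2}\; .
\ee
The $\theta$-integration is carried out with the measure
\be
d\mu(\theta)=W(\theta)\,d^{6}\theta\; ,\qquad
W(\theta)=\frac{1}{(2\pi\lambda^{4})^{3}}\,e^{-\theta_{\mu\nu}\theta^{\mu\nu}/4\lambda^{4}}\; ,
\ee
where $\lambda$ is the NC length. This weight is normalized in Euclidean signature, which we adopt
throughout. In Minkowski signature it is not integrable, even with the absolute value used in
\cite{AN}, because the region $|\theta_{\mu\nu}\theta^{\mu\nu}|\le\lambda^4$ has infinite volume.
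We set $\lambda=1$, so that $\mu$ is the standard Gaussian measure on ${\mathbb R}^{6}$.

The Euclidean form of the action of \cite{AN} is
\be\label{action}
S=\int d^{4}x\,d\mu(\theta)\left[\frac12(\p_\mu\phi)^{2}+\frac12|\nabla_\theta\phi|^{2}
+\frac12m^{2}\phi^{2}+\frac{g}{4!}\,\phi\star\phi\star\phi\star\phi\right] ,
\ee
with $m>0$ and $g\ge0$. It is invariant under translations and under $O(4)$, which acts on $x$ and
$\theta$ together. In \cite{Amorim2,AN} the physical states are also subjected to a second
mass-shell condition, which fixes the square of the momentum conjugate to $\theta$. We will
consider the theory both with and without it.

\section{Feynman propagator and vertex}\label{s3}

After an integration by parts, the kinetic operator of (\ref{action}) on $L^{2}(d^4x\,d\mu)$ is
$-\p^{2}+m^{2}+{\cal N}$, where
\be
{\cal N}=-\nabla_\theta^{2}+\theta\cdot\nabla_\theta\; .
\ee
The first order term comes from the weight, and it appears in the field equation of \cite{HR}.
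An orthonormal basis of eigenfunctions is given by the Hermite polynomials
\be
h_a(\theta)=\prod_{i=1}^{6}\frac{He_{a_i}(\theta_i)}{\sqrt{a_i!}}\; ,\qquad
{\cal N}h_a=|a|\,h_a\; ,\qquad |a|=a_1+\dots+a_6\; .
\ee
We call $|a|$ the level of the mode $a$. The level $n$ has dimension $\binom{n+5}{5}$ and is
invariant under all rotations of ${\mathbb R}^{6}$. The propagator is then
\be\label{prop}
\Delta(p;\theta,\theta')=\sum_a h_a(\theta)h_a(\theta')\,\Delta_a(p)\; ,\qquad
\Delta_a(p)=\frac{1}{p^{2}+M_{|a|}^{2}}\; ,
\ee
with $M_n^{2}=m^{2}+n$. It differs from the expression in \cite{AN}, which results from dividing
by the kinetic kernel at fixed $\theta$-momenta. Since $W$ couples different $\theta$-momenta,
that division does not invert the operator.

From now on we keep (\ref{prop}) with any spectrum such that $m\le M_n\le\infty$ and
$M_n\to\infty$. This replaces $m^{2}+{\cal N}$ by a function of ${\cal N}$ and preserves the
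symmetry. The action (\ref{action}) is one case. The second mass-shell condition, imposed as an
eigenvalue equation for ${\cal N}$, is another: it leaves a single level. As an invariant
regulator we use
\be\label{cutoff}
\Delta^{\Lambda}_a(p)=e^{-p^{2}/\Lambda^{2}}\Delta_a(p)\quad\mbox{if }M_{|a|}\le\Lambda\; ,\qquad
\Delta^{\Lambda}_a(p)=0\quad\mbox{otherwise}\; .
\ee

Each vertex has four cyclically ordered legs, with modes $a_i$ and incoming momenta $p_i$ of zero
sum. Since $\sum_{i<j}p_i\wedge p_j=(p_1+p_2)\wedge(p_2+p_3)$, its factor is $-g$ times
\be\label{vertex}
V_{a_1a_2a_3a_4}(B)=\int d\mu\;h_{a_1}h_{a_2}h_{a_3}h_{a_4}\,e^{-i\theta\cdot B}\; ,\qquad
B=\frac12\,s\wedge t\; ,
\ee
where $s=p_1+p_2$ and $t=p_2+p_3$. The tensor $B$ is unchanged by a cyclic shift of the legs.

To estimate (\ref{vertex}), let $Q=\prod_ih_{a_i}$ and $n=\sum_i|a_i|$. We expand $Q$ in the
$h_b$ with $|b|\le n$ and use
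$\int d\mu\,h_b\,e^{-i\theta\cdot B}=(-iB)^{b}e^{-|B|^{2}/2}/\sqrt{b!}$, in multi-index notation.
The Cauchy-Schwarz inequality gives
\be
|V|\le\|Q\|_2\,e^{-|B|^{2}/2}\Big(\sum_{k\le n}\frac{|B|^{2k}}{k!}\Big)^{1/2}
\le\|Q\|_2\,2^{n/2}e^{-|B|^{2}/4}\; ,
\ee
because the sum is at most $2^{n}e^{|B|^{2}/2}$. Nelson's hypercontractive inequality
\cite{Nelson} states that $\|h_a\|_{L^{r}(\mu)}\le(r-1)^{|a|/2}$ for $r\ge2$. With $r=8$ and
H\"older's inequality, $\|Q\|_2\le7^{n/2}$. As $\sqrt{14}<4$, we obtain
\be\label{vbound}
|V_{a_1a_2a_3a_4}|\le C\,w(s,t)\prod_{i=1}^{4}4^{|a_i|}\; ,\qquad
w(s,t)=\frac{1}{(1+|s\wedge t|)^{4}}\; .
\ee
Here and below, $C$ and $c$ are positive constants that do not depend on $\Lambda$, on the modes
being summed or on the momenta. In section \ref{s4} and section \ref{s5} they may depend on the
graph and on the parameters of the model.

Let us now fix the counterterms. Let $\Gamma$ be a connected graph with at least one vertex and
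at least two external legs. Join its external legs to a new vertex $\infty$, and call the result
$\Gamma^{\infty}$. A vertex of $\Gamma$ will be called a {\it tadpole vertex} if it carries a
self-loop or if its removal disconnects $\Gamma^{\infty}$. All the degrees in $\Gamma^{\infty}$
are even, so every cut contains an even number of lines. Hence two legs of a tadpole vertex lead
to $\infty$, and the other two are joined by a two-point graph $H$, which may be a bare line.
The tadpole is {\it planar} if the legs joined by $H$ are adjacent, and {\it nonplanar} if they
are opposite.

At a planar tadpole $B=0$, so the insertion is independent of the momentum and local in $\theta$.
Four of the six pairs of legs are adjacent. The sum of all planar tadpoles is therefore cancelled
by the local counterterm
\be\label{ct}
\frac12\int d^{4}x\,d\mu\;\delta m^{2}(\theta)\,\phi^{2}\; ,\qquad
\delta m^{2}(\theta)=-\frac g3\,\big\langle\phi(x,\theta)^{2}\big\rangle_\Lambda\; .
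\ee
The expectation value is the full regularized propagator at coincident points, and (\ref{ct})
determines $\delta m^{2}$ recursively in $g$.

At a nonplanar tadpole the momenta are $(p,q,-p,-q)$, so $B=p\wedge q$. When $H$ is a bare line,
the self-energy is $g\Pi^{\Lambda}$, with
\be\label{Pi}
\Pi^{\Lambda}_{ab}(p)=\frac16\sum_{e}\int\frac{d^{4}q}{(2\pi)^{4}}\,
V_{aebe}(p\wedge q)\,\Delta^{\Lambda}_e(q)\; .
\ee
Normal ordering of the interaction, which is the prescription of \cite{DFR,Bahns}, subtracts
(\ref{Pi}) together with the first order of (\ref{ct}). The subtraction of (\ref{Pi}) is nonlocal,
and we will dispense with it in section \ref{s5}.

With normal ordering and (\ref{ct}), the connected Green functions are sums over {\it admissible}
graphs. These are the graphs in which every tadpole is nonplanar and its graph $H$ has at least one
vertex. Each such $H$ is again admissible. We denote by $A^{\Lambda}_\Gamma(P)$ the amplitude of
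$\Gamma$ with fixed external modes, including the external propagators and omitting the overall
delta function. It is a function on the hyperplane $\sum_jP_j=0$ of external momenta.

\section{Green functions to all orders}\label{s4}

In this section we assume (\ref{crit}). Let $\Gamma$ have $\nu$ vertices, and take
$0<\eps\le1/(50\nu)$. We put $\jb p=(1+p^{2})^{1/2}$ and $d_\eps(p)=\jb p^{\eps-1}$.
From $p^{2}+M_n^{2}\ge M_n^{2\eps}(p^{2}+m^{2})^{1-\eps}$ we get
\be\label{modesum}
\sum_a4^{|a|}\Delta_a(p)^{1/2}\le(p^{2}+m^{2})^{\frac{\eps-1}{2}}
\sum_n\binom{n+5}{5}\frac{4^{n}}{M_n^{\eps}}\le C\,d_\eps(p)\; .
\ee
This is the only use of (\ref{crit}). Each end of a line receives a factor $4^{|a|}$ from
(\ref{vbound}), so the sum over the modes of a line is at most $Cd_\eps^{2}$. We give one factor
$d_\eps$ to each leg of each vertex and define
\be\label{major}
\tau_\eps(p_1,\dots,p_4)=w(s,t)\prod_{i=1}^{4}d_\eps(p_i)\; ,\qquad
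I_\Gamma(P)=\int\prod_{\rm loops}d^{4}k\prod_{\rm vertices}\tau_\eps\; .
\ee
The sum over the internal modes of the absolute value of the Feynman integrand is bounded by $C$
times the integrand of $I_\Gamma$, for all $\Lambda$. Our aim is to prove
\be\label{goal}
\big\|\jb P^{1/10}I_\Gamma\big\|_{L^{2}}<\infty\; ,\qquad\jb P=\max_j\jb{P_j}\; ,
\ee
for every admissible graph. We estimate first a single vertex, then the graphs without tadpoles,
and finally the general case.

\medskip
{\it A single vertex.} We need two elementary integrals. The first is the usual convolution bound
\be\label{conv}
\int d^{4}y\,|y|^{-\alpha}\jb{y-b}^{-\beta}\le C\jb b^{4-\alpha-\beta}\; ,\qquad
\alpha,\beta<4\; ,\quad\alpha+\beta>4\; .
\ee
For the second, split $t$ into its parts parallel and transverse to $s$, so that
$|s\wedge t|=|s||t_\perp|$. Since $\int d^{3}t_\perp(1+|s||t_\perp|)^{-4}=C|s|^{-3}$, we have,
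uniformly in $b$,
\be\label{tube}
\int d^{4}t\,w(s,t)\jb{t-b}^{-\beta}\le\frac{C}{|s|^{3}}\quad(\beta>1)\; ,\qquad
\int_{|t|\le|s|}d^{4}t\,w(s,t)\le\frac{C}{|s|^{2}}\; .
\ee
Thus the vertex confines a large momentum to a thin tube, which is the source of the convergence.

Consider $\tau_{1/5}$, which is larger than $\tau_\eps$, and put $D_i=\jb{p_i}^{-8/5}$. Then
$\tau_{1/5}^{2}\le w\,D_1D_2D_3D_4$, and the momenta are
\be
p_2=s-p_1\; ,\qquad p_3=t-s+p_1\; ,\qquad p_4=-t-p_1\; .
\ee
Fix $p_1$ and use $D_2D_3D_4\le\sum_{2\le i<j\le4}(D_iD_j)^{3/2}$. Each term depends on two of the
vectors $s$, $t-s$ and $t$. Any two of them can serve as integration variables $y,y'$, with unit
Jacobian and $|y\wedge y'|=|s\wedge t|$. By (\ref{tube}) and (\ref{conv}), each term contributes at
most
\be
\int d^{4}y\,d^{4}y'\,\frac{w(y,y')}{\jb{y-b}^{12/5}\jb{y'-b'}^{12/5}}
\le C\int\frac{d^{4}y}{|y|^{3}\jb{y-b}^{12/5}}\le C\; ,
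\ee
where $b$ and $b'$ are equal to $\pm p_1$. Therefore
\be\label{one}
\sup_{p_1}\int d^{4}s\,d^{4}t\;\tau_{1/5}^{2}<\infty\; ,
\ee
and the same holds for the other legs by cyclic symmetry.

Next we integrate over $p_1$ as well. In the region $|t|\le|s|$ we apply the Cauchy-Schwarz
inequality to the pairs $D_1D_2$ and $D_3D_4$, whose total momenta are $s$ and $-s$. With
(\ref{conv}) this gives
\be
\int d^{4}p_1\,D_1D_2D_3D_4\le\int\frac{d^{4}p}{\jb p^{16/5}\jb{s-p}^{16/5}}\le\frac{C}{\jb s^{12/5}}\; .
\ee
The region $|s|\le|t|$ is treated in the same way with the pairs $D_1D_4$ and $D_2D_3$. The second
bound in (\ref{tube}) then yields
\be\label{HS}
\int d^{4}p_1\,d^{4}s\,d^{4}t\;\tau_{1/5}^{2}\le C\int\frac{d^{4}s}{|s|^{2}\jb s^{12/5}}<\infty\; .
\ee

Finally, suppose that $\jb{p_i}\le2K$ for all four legs, and fix the total momentum $u$ of any two
of them. Using only $w\le1$ and the Cauchy-Schwarz inequality, we find that the integral of
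$\tau_\eps^{2}$ over the two relative momenta is bounded, uniformly in $u$, by
\be\label{two}
\Big(\int_{\jb q\le2K}d^{4}q\;d_\eps(q)^{4}\Big)^{2}\le CK^{8\eps}\; .
\ee

\medskip
{\it Graphs without tadpoles.} Suppose that $\Gamma$ has no tadpole vertex. Then $\Gamma^{\infty}$
has no self-loop and no cut vertex; $\infty$ is not a cut vertex because $\Gamma$ is connected.
We use the $st$-numbering theorem \cite{LEC}: if a connected graph has no cut vertex and $v,v'$ are
adjacent vertices, then the vertices can be ordered from $v$ to $v'$ in such a way that every other
vertex has an earlier and a later neighbor. The same is true when $v,v'$ are not adjacent, as one
sees by adding an edge between them. The idea of ordering a graph so as to bound it by a product of
operator norms was used by Mingo and Speicher for sums of matrix entries \cite{MS}.

For $K=1,2,4,\dots$, let $I^{K}_\Gamma$ be the part of (\ref{major}) in which the largest
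$\jb{p_\ell}$, among all internal and external lines $\ell$, lies in $[K,2K)$. It is at most
$\sum_\ell I^{K,\ell}_\Gamma$, where $I^{K,\ell}_\Gamma$ has the restrictions $\jb{p_\ell}\ge K$
and $\jb p\le2K$ on all lines. Fix $\ell$ and let $v_1\ne\infty$ be one of its ends. Choose an
$st$-numbering $v_1,\dots,v_\nu,\infty$.

Let $\psi_i$ be the product of the restricted factors $\tau_\eps$ of $v_1,\dots,v_i$, integrated
over the loops formed among these vertices. It is a function of the momenta of the lines that leave
$\{v_1,\dots,v_i\}$. These momenta have zero sum, and $\|\psi_i\|$ will denote the $L^{2}$ norm on
that hyperplane. The last of these functions is $\psi_\nu=I^{K,\ell}_\Gamma$. On the line $\ell$ we
have $d_\eps\le K^{\eps-1/5}d_{1/5}$, so (\ref{HS}) gives
\be
\|\psi_1\|\le CK^{\eps-1/5}\; .
\ee

For $i\ge2$, the vertex $v_i$ receives $r$ lines from earlier vertices and sends $4-r$ lines to
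later ones, where $r=1$, $2$ or $3$. Fix the momenta of the other lines in the cut. This fixes the
total momentum that enters $v_i$. The passage from $\psi_{i-1}$ to $\psi_i$ is then an integral
operator with kernel $\tau_\eps$, from the $r-1$ incoming relative momenta to the $3-r$ outgoing
ones. Its norm is at most its Hilbert-Schmidt norm. This is at most $C$ for $r=1,3$ by (\ref{one}),
and at most $CK^{4\eps}$ for $r=2$ by (\ref{two}). Both bounds are uniform in the fixed momenta.
Integrating over the latter, we obtain $\|\psi_i\|\le CK^{4\eps}\|\psi_{i-1}\|$. Consequently
\be
\|I^{K}_\Gamma\|_{L^{2}}\le CK^{4\nu\eps-1/5}\le CK^{-3/25}\; .
\ee
On the support of $I^{K}_\Gamma$ we have $\jb P\le2K$. Since $3/25>1/10$, the sum over $K$
converges with the weight $\jb P^{1/10}$, and (\ref{goal}) follows for these graphs.

\medskip
{\it Graphs with tadpoles.} We proceed by induction on the number of vertices. Let $H$ be the
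two-point graph of a tadpole of an admissible graph $\Gamma$. It is admissible and has fewer
vertices, so it satisfies (\ref{goal}) with the same $\eps$. The function $G_H=d_\eps^{2}I_H$ is
rotation invariant, and
\be\label{GH}
\int d^{4}q\,\Big(1+\frac1{|q|}\Big)G_H(q)\le\big\|\jb q^{1/10}I_H\big\|_{L^{2}}\,
\Big\|\Big(1+\frac1{|q|}\Big)\jb q^{2\eps-21/10}\Big\|_{L^{2}}<\infty\; ,
\ee
because $2\eps<1/10$. The tadpole is nonplanar. In (\ref{major}) it therefore multiplies the line
of momentum $p$ on which it sits by
\be
U_H(p)=d_\eps(p)^{2}\int d^{4}q\,\frac{G_H(q)}{(1+2|p\wedge q|)^{4}}\; .
\ee
The factor $(1+2|p\wedge q|)^{-4}$ is at most $1$. It is also at most $(|p||q|\sin\gamma)^{-1}$,
where $\gamma$ is the angle between $p$ and $q$, and $1/\sin\gamma$ is integrable on the
three-sphere. Hence (\ref{GH}) implies
\be\label{U}
U_H(p)\le C\jb p^{2\eps-3}\; .
\ee

Now erase from $\Gamma$ all the outermost tadpoles, that is, those not contained in the graph $H$
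of another tadpole. If some vertex remains, the resulting graph $\Gamma'$ has no tadpole vertex,
since such a vertex would have been an outermost tadpole vertex of $\Gamma$. By (\ref{U}),
$I_\Gamma\le CI_{\Gamma'}$, and (\ref{goal}) follows from the previous case. If no vertex remains,
$\Gamma$ is a single line with insertions and $I_\Gamma$ is a nonempty product of factors $U_H$.
Then (\ref{goal}) follows directly from (\ref{U}). This completes the induction.

Since $\Delta^{\Lambda}_a\to\Delta_a$ pointwise, dominated convergence gives our main result.

\medskip
{\it {\bf Theorem 1.} Let $M_n^{1/n}\to\infty$. For every admissible graph, the mode sums and the
loop integrals converge absolutely without cutoff, for almost all external momenta, and
$A^{\Lambda}_\Gamma$ converges in $L^{2}$ as $\Lambda\to\infty$. Thus, with normal ordering and the
mass counterterm {\rm(\ref{ct})}, every connected Green function has a square integrable and
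Euclidean covariant limit at each order in $g$. No renormalization of $g$ or of the field is
needed.}

\section{Resummation of the nonplanar tadpole}\label{s5}

The term (\ref{Pi}) is responsible for the best known form of the UV/IR mixing, so it is natural to
ask whether it has to be subtracted. Following \cite{MVS,GP}, we can instead move it into the
propagator. We continue to assume (\ref{crit}), and we add to the unordered action only the
counterterm (\ref{ct}).

Inserting (\ref{vertex}) in (\ref{Pi}) gives
\be
\Pi^{\Lambda}_{ab}(p)=\frac16\int d\mu\;h_ah_b\sum_eh_e^{2}\,\check\Delta^{\Lambda}_e(\theta p)\; ,
\ee
where $(\theta p)^{\mu}=\theta^{\mu\nu}p_\nu$ and $\check\Delta^{\Lambda}_e$ is the propagator in
position space. For a retained mode, the latter is the convolution of a Gaussian with the Yukawa
kernel, and so it is positive. Hence $\Pi^{\Lambda}(p)$ is a positive semidefinite matrix. Define
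the matrices
\be
X^{\Lambda}=(\Delta^{\Lambda})^{1/2}\,\Pi^{\Lambda}\,(\Delta^{\Lambda})^{1/2}\; ,\qquad
{\cal D}^{\Lambda}=(\Delta^{\Lambda})^{1/2}\,(1+gX^{\Lambda})^{-1}(\Delta^{\Lambda})^{1/2}\; .
\ee
We add $\frac g2\phi\Pi^{\Lambda}\phi$ to the free action and subtract it from the interaction,
which leaves the total action unchanged. We then expand in the interaction with the propagator
${\cal D}^{\Lambda}$ held fixed, and solve (\ref{ct}) recursively in this expansion. The graphs are
those of section \ref{s3} with lines ${\cal D}^{\Lambda}$, except that nonplanar self-loops are now
allowed. Each of these carries ${\cal D}^{\Lambda}-\Delta^{\Lambda}$.

Positivity gives $\|(1+gX^{\Lambda})^{-1}\|\le1$, and so
$|{\cal D}^{\Lambda}_{ab}|\le(\Delta_a\Delta_b)^{1/2}$. By (\ref{modesum}), the weighted mode sum on
a line is still at most $Cd_\eps^{2}$. From (\ref{vbound}), (\ref{modesum}) and (\ref{tube}) with
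$\beta=2-2\eps$, we also have
\be\label{Pibound}
|\Pi^{\Lambda}_{ab}(p)|\le C\,4^{|a|+|b|}\,|p|^{-3}\; .
\ee
For $|q|\ge1$ we combine this with the identity
${\cal D}^{\Lambda}-\Delta^{\Lambda}=-g\Delta^{\Lambda}\Pi^{\Lambda}{\cal D}^{\Lambda}$, and for
$|q|\le1$ we bound the two terms of the difference separately. The result is
\be
\sum_{a,b}4^{|a|+|b|}\,\big|({\cal D}^{\Lambda}-\Delta^{\Lambda})_{ab}(q)\big|\le C\jb q^{4\eps-7}\; .
\ee
The right side is rotation invariant and integrable against $1+|q|^{-1}$. These were the only
properties of $G_H$ used to derive (\ref{U}). The induction of section \ref{s4} therefore covers
the new self-loops.

It remains to check the pointwise limit. For $p\ne0$ the entries of $X^{\Lambda}(p)$ converge as
$\Lambda\to\infty$. By (\ref{Pibound}) and (\ref{modesum}), they are dominated by an array that is
summable over $a$ and $b$. Thus $X^{\Lambda}(p)$ converges in operator norm, and
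${\cal D}^{\Lambda}_{ab}(p)$ converges. No line has identically zero momentum, since
$\Gamma^{\infty}$ has no cut made of one line. Dominated convergence applies again, and we conclude
as follows.

\medskip
{\it {\bf Theorem 2.} Let $M_n^{1/n}\to\infty$ and $g\ge0$. With the local counterterm
{\rm(\ref{ct})} alone, every term of the resummed expansion of a connected Green function converges
in $L^{2}$ as $\Lambda\to\infty$.}

\section{Bubble chains and the growth of the spectrum}\label{s6}

We now return to the normal ordered theory and suppose that (\ref{crit}) fails, with $M_0<\infty$.
Then there is $\kappa>0$ such that $M_n\le e^{\kappa n}$ for infinitely many $n$. For a large such
$n$, take $\Lambda=e^{\kappa n}$, and let $N\ge n$ be the highest level retained by (\ref{cutoff}).

Consider the planar chain of $k\ge2$ bubbles, with the four external legs in the mode $a=0$. It has
no tadpole, so it is admissible. Let $s$ be the momentum that flows along the chain. At a vertex
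with incoming momenta $s/2\pm q$ and outgoing momenta $s/2\pm q'$, we have
$B=\frac12s\wedge(q'-q)$. The phase is therefore $u_q\bar u_{q'}$, where
$u_q(\theta)=e^{i\theta\cdot(s\wedge q)/2}$. Up to the coupling and combinatorial factors, the
amputated amplitude is $\langle u_{q_{\rm out}}|R_s^{k}|u_{q_{\rm in}}\rangle$, where
\be\label{R}
R_s=\sum_{a,b}\int\frac{d^{4}q}{(2\pi)^{4}}\,
\Delta^{\Lambda}_a\Big(\frac s2+q\Big)\Delta^{\Lambda}_b\Big(\frac s2-q\Big)\,
|h_ah_bu_q\rangle\langle h_ah_bu_q|
\ee
is a positive operator on $L^{2}(\mu)$.

We average $q_{\rm in}$ and $q_{\rm out}$ with the uniform probability density $\rho$ on the unit
ball, and integrate over $|s|\le1$. With $F_s=\int d^{4}q\,\rho(q)\,u_q$, this gives
\be
J_k(\Lambda)=\int_{|s|\le1}d^{4}s\;\langle F_s|R_s^{k}|F_s\rangle\; .
\ee
On this compact set of momenta the external propagators are bounded below, uniformly in large
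$\Lambda$. So $J_k$ would stay bounded if the amplitude were bounded in $L^{2}$. Since $R_s\ge0$ and
$\|F_s\|\le1$, Jensen's inequality for the spectral measure gives
\be\label{jensen}
\langle F_s|R_s^{k}|F_s\rangle\ge\|R_sF_s\|^{k}\; .
\ee

For fixed $s$, the tensors $s\wedge q$ span at most three of the six dimensions. The operator
(\ref{R}) does not depend on the orthonormal basis chosen in each level, so we may take the
$\theta_1$-axis orthogonal to all these tensors. Then $u_q$ and $F_s$ do not depend on $\theta_1$.
Let us project $R_sF_s$ on the unit vector $h_{2N}(\theta_1)=He_{2N}(\theta_1)/\sqrt{(2N)!}$. Only
terms with $a_1+b_1\ge2N$ contribute, and the cutoff leaves just $a=b=(N,0,\dots,0)$. For this mode,
\be
\langle h_{2N}|h_a^{2}u_q\rangle=\binom{2N}{N}^{1/2}e^{-|s\wedge q|^{2}/8}\; ,\qquad
\langle h_a^{2}u_q|F_s\rangle=\int d^{4}q'\,\rho(q')\,e^{-|s\wedge(q-q')|^{2}/8}\; .
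\ee
Both are positive, so the $q$-integral may be restricted to $|q|\le\Lambda$. If also
$|s|\le1/\Lambda$, the two exponentials are bounded below. Each propagator is at least
$c/\Lambda^{2}$, because $M_N\le\Lambda$, and the volume of integration is $c\Lambda^{4}$. Using
$\binom{2N}{N}\ge2^{N}$, we find $\|R_sF_s\|\ge c\,2^{N/2}$. With (\ref{jensen}),
\be
J_k(\Lambda)\ge c^{k+1}\,\Lambda^{-4}\,2^{kN/2}\ge c^{k+1}
\exp\Big[n\Big(\frac k2\ln2-4\kappa\Big)\Big]\; .
\ee
This is unbounded for $k>8\kappa/\ln2$. The lower bound comes from large loop momenta and masses at
transfers $|s|\le1/\Lambda$, so it is an effect of UV/IR mixing. Together with Theorem 1, it gives
the following criterion.

\medskip
{\it {\bf Theorem 3.} Let $M_0<\infty$. The amplitudes of all admissible graphs converge in $L^{2}$
if and only if $M_n^{1/n}\to\infty$. If $M_n\le e^{\kappa n}$ for infinitely many $n$, the chain of
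$k$ bubbles diverges, even as a distribution, whenever $k\ge2$ and $k>8\kappa/\ln2$.}

\medskip
For the last assertion, it is enough to replace $\rho$ and the indicator of $|s|\le1$ by smooth
nonnegative functions supported in the unit ball, the second being equal to $1$ near $s=0$. The
estimates are unchanged.

\section{Examples}\label{s7}

As a first example, take $M_0=m$ and $M_n=\infty$ for $n\ge1$. The field does not depend on
$\theta$, as in \cite{CCZ,MOU,Saxell}. Restoring $\lambda$, the vertex is
\be
V=\exp\Big\{-\frac{\lambda^{4}}{8}\big[s^{2}t^{2}-(s\cdot t)^{2}\big]\Big\}\; ,
\ee
and $\delta m^{2}$ is a single number. Theorems 1 and 2 apply. The logarithmic singularity of the
bubble at $s=0$ found in \cite{MOU} is still there, but it does no harm at any order. In this case
the proofs use only $W\ge0$ and the bound $|V|\le Cw$. They are therefore valid for every
normalized, nonnegative and $O(4)$ invariant weight of Schwartz class.

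As a second example, keep the masses $M_n^{2}=m^{2}+n/\lambda^{2}$ of the action (\ref{action}) on a
finite set of levels, and remove the others. A single level is the DFRA field subject to the second
mass-shell condition. Theorems 1 and 2 apply again. If $N$ is the highest level, then
$\delta m^{2}(\theta)$ is an invariant polynomial of degree at most $2N$, so finitely many constants
are renormalized.

The third example has infinitely many modes propagating along $\theta$. For any $\sigma>0$, the
spectrum
\be
M_n^{2}=m^{2}+\frac{n}{\lambda^{2}}\,e^{\sigma n^{2}}
\ee
satisfies (\ref{crit}). For small $\sigma$ it reproduces any given number of levels of
(\ref{action}) as closely as one wishes.

The last example is the unconstrained action (\ref{action}), with $M_n^{2}=m^{2}+n$ on all levels.
Theorem 3 holds with arbitrarily small $\kappa$, so the chain of two bubbles already diverges. Here
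we can also exclude a cancellation between graphs. In the normal ordered theory, the complete
self-energy of the mode $0$ at order $g^{2}$ is $-g^{2}\Sigma^{\Lambda}/6$, where
\be\label{sunset}
\Sigma^{\Lambda}(p_1)=\sum_{a,b,e}\int\frac{d^{4}p_2\,d^{4}p_3}{(2\pi)^{8}}\,
\big(\bar V_{0abe}\big)^{2}\,\Delta^{\Lambda}_a(p_2)\,\Delta^{\Lambda}_b(p_3)\,\Delta^{\Lambda}_e(p_4)\; .
\ee
The symmetrized vertex is
\be
\bar V_{0abe}=\frac13\sum_{j=1}^{3}\int d\mu\;h_ah_bh_e\cos(\theta\cdot B_j)\; ,
\ee
where $\pm B_1,\pm B_2,\pm B_3$ are the values of $B$ for the different orderings of the legs. All
the terms of (\ref{sunset}) are nonnegative. At fixed momenta we choose the $\theta_1$-axis
orthogonal to the three $B_j$, and keep only $a=b=e=(n,0,\dots,0)$ with $n$ even. The standard
identity $\int d\mu\,He_n(\theta_1)^{3}=[n!/(n/2)!]^{3}$ gives
\be
\bar V_{0aaa}=\binom{n}{n/2}^{3/2}\,\frac13\sum_{j=1}^{3}e^{-|B_j|^{2}/2}\; ,\qquad
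\binom{n}{n/2}\ge\frac{2^{n}}{n+1}\; .
\ee
Let $n$ be the largest even integer not exceeding $\Lambda^{2}-m^{2}$, and restrict the integral to
$|p_2|,|p_3|\le1$. For each fixed $p_1$ and large $\Lambda$ we obtain
\be
\Sigma^{\Lambda}(p_1)\ge c(p_1)\,\frac{8^{n}}{n^{6}}\ge c'(p_1)\,\frac{8^{\Lambda^{2}}}{\Lambda^{12}}\; ,
\ee
with $c(p_1),c'(p_1)>0$. The self-energy grows faster than any power of the cutoff. The same terms
show that the sum over all modes is infinite at every value of the loop momenta, so a cutoff on
the momenta alone would not even regularize this model.

\section{Conclusions}

Noncommutativity was first proposed as a cure for UV divergences, and with a constant $\theta$ it
fails to provide one. In this paper we have seen that the integration over $\theta$, which was
introduced to restore the spacetime symmetry, changes this picture. When the $\theta$-modes are
heavy enough, the phases at different vertices no longer cancel, and even the planar graphs are
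damped. The only divergences left are those of the tadpoles.

Starting from the exact propagator, we determined how heavy the modes must be. All the renormalized
graphs are finite precisely when the masses grow faster than every exponential of the level. This
includes the $\theta$-independent model and the DFRA field on its second mass shell, and it excludes
the unconstrained action. In the finite class, a resummed expansion requires nothing but a local
mass counterterm, which for an infinite tower is a function of $\theta$.

These results are Euclidean and perturbative. The convergence is in the mean square over the
external momenta, so integrable singularities at exceptional momenta do occur. For a general
spectrum, the necessity of (\ref{crit}) concerns individual graphs; the divergence of a complete
order was shown only for the action (\ref{action}). We have not addressed the continuation to
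Minkowski space, where the weight is not normalizable and causality is known to be problematic
\cite{Saxell}. A natural next step is a nonperturbative construction of the $\theta$-independent
model, for which the estimate (\ref{HS}) would be a starting point.

\end{document}
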